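\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The classification of fast bump groups]{The isomorphism classification of groups generated by fast sets of bumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golan proved that an irreducible geometrically fast set of $n$ positive bumps generates a copy of Thompson's group $F_n$. We drop the irreducibility hypothesis and classify, up to isomorphism, all groups generated by finite fast sets of bumps. The complete invariant is a labelled rooted forest read off from the dynamical diagram. We also allow generators with several bumps. An irreducible fast set of $r$ homeomorphisms with $n$ bumps in total generates a group containing the commutator subgroup of the ambient $F_n$ if and only if no right foot is immediately followed by a left foot of the same generator. In that case the group is one of at most three explicit normal subgroups of $F_n$, which depend only on $n$ and $r$.
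\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We compose maps from right to left. A \emph{positive bump} is an increasing homeomorphism $b$ of an interval whose set of moved points is one open interval $\supp(b)=(a_b,c_b)$, on which $b(t)>t$. A \emph{marker} $t\in\supp(b)$ determines the \emph{feet} $L_b=(a_b,t)$ and $R_b=[b(t),c_b)$. A finite set $B$ of positive bumps is \emph{(geometrically) fast} if some choice of markers makes all feet disjoint. The left-to-right order of the feet is then its \emph{dynamical diagram}. Two bumps \emph{cross} if their feet alternate. The \emph{components} of $B$ are those of the graph defined by crossing, and $B$ is \emph{irreducible} if it has just one.

These notions extend to homeomorphisms with several bumps. An increasing homeomorphism $f$ \emph{uses} the positive bump $b$, with sign $\pm$, if $f=b^{\pm1}$ on $\supp(b)$. A finite set $X$ of non-trivial increasing homeomorphisms is \emph{fast} if no bump is used by two members and the set $B(X)$ of all bumps used is finite and fast. We call $X$ irreducible if $B(X)$ is.

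Fast sets were introduced by Bleak, Brin, Kassabov, Moore and Zaremsky \cite{BBKMZ}, who showed that the diagram determines the group. Different diagrams often give the same group, and the Oberwolfach report \cite{BBN} asked whether all irreducible fast sets of $n$ bumps generate the $n$-ary Thompson group $F_n$. This was known for $n\le3$ \cite{BBKMZ,BBN}. Belk and Stott \cite{BS} completed the case $n=4$, and Golan \cite{Golan} proved it for all $n$. For reducible sets, it is observed in \cite{BBN} that the group is a direct product or a permutational wreath product of smaller fast groups. That observation does not say when two such products are isomorphic. We answer this question, and at the same time extend Golan's theorem to generators with several bumps.

Let $X$ be an irreducible fast set with $r$ members, using $n\ge2$ bumps. A \emph{seam} of $X$ is a right foot immediately followed by a left foot, where the two bumps are used by the same member. Consider the bumps owning the first and the last foot. Put $\epsilon=0$ if they are used by different members. If they are used by the same member, put $\epsilon=+$ or $\epsilon=-$ according as the signs agree or differ. The \emph{signature} of $X$ is $(n,r,\epsilon)$. A single bump is given the signature $(1,1,0)$. With the standard generators $x_j$ of $F_n$ (see Section~\ref{subsec:Fn}), let
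\begin{align*}
H^0_{n,r}&=F_n'\,\gen{x_0,x_1,\dots,x_{r-1}} &&(2\le r\le n),\\
H^+_{n,r}&=F_n'\,\gen{x_0,\ x_1^{-1}x_2,\dots,x_1^{-1}x_r} &&(2\le r<n),\\
H^-_{n,r}&=F_n'\,\gen{x_1^{-2}x_0,\ x_1^{-1}x_2,\dots,x_1^{-1}x_r} &&(2\le r<n).
\end{align*}

\begin{theorem}\label{thm:irreducible}
Let $X$ be an irreducible fast set of signature $(n,r,\epsilon)$, $n\geq2$. Then $\gen X$ contains the commutator subgroup of $\gen{B(X)}$ if and only if $X$ has no seam. If $X$ has no seam, then
\[
\gen X\cong H^\epsilon_{n,r}.
\]
This group is of type $F_\infty$ if $\epsilon\ne+$, and is not finitely presented if $\epsilon=+$.
\end{theorem}

Golan's theorem is the case $r=n$, since $H^0_{n,n}=F_n$. For a new example, take the diagram $L_1L_2R_1L_3R_2L_4R_3R_4$. The group $\gen{b_1b_4^{-1},b_2,b_3}$ is of type $F_\infty$, whereas $\gen{b_1b_4,b_2,b_3}$ is not finitely presented.

We turn to reducible sets. Let $K$ be a component with $n$ bumps. Its \emph{slots} are the $2n-1$ spaces between consecutive feet of $K$. For each $b\in K$, declare the slot just after $L_b$ equivalent to the slot just before $R_b$. This generates an equivalence relation, whose classes we call the \emph{classes} of $K$. There are $n-1$ of them if $n\ge2$, and one if $n=1$. (For $n\ge 2$ they are the inner vertices of the complex in \cite[\S5]{Golan}.) A component is \emph{outermost} if it lies in no slot of another component.

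Call a fast set $X$ \emph{regular} if the bumps of each member lie in one component and, for every component $K$, the set $X_K$ of members using bumps of $K$ has no seam in its own diagram. \emph{Every fast set of positive bumps is regular.} For a class $O$ of $K$, let $X_O$ be the regular set of members whose bumps lie in slots belonging to $O$. The \emph{type} of $X$ is defined recursively as the multiset
\[
\tau(X)=\Bigl\{\bigl(\text{signature of }X_K,\ \{\tau(X_O): O\text{ a class of }K\}\bigr): K\text{ outermost}\Bigr\},
\]
where the inner braces also denote a multiset and $\tau(\emptyset)=\emptyset$. Thus a type is an unordered labelled rooted forest, computable from the diagram.

\begin{mainthm}
Two regular fast sets generate isomorphic groups if and only if they have the same type. In particular, this holds for any two fast sets of positive bumps, irreducible or not.
\end{mainthm}

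For instance, listing the types shows that fast sets of $1,2,3,4,5$ bumps generate exactly $1,3,8,24,72$ isomorphism classes of groups. We also obtain the finiteness properties of all fast bump groups.

\begin{corollary}\label{cor:finiteness}
For a fast set $B$ of positive bumps the following are equivalent: $\gen B$ is finitely presented; $\gen B$ is of type $F_\infty$; no bump of $B$ is nested in a bump that crosses no other.
\end{corollary}

The proof uses Golan's theorem as an input and has three parts. First, an irreducible set without seams preserves no lamination in a piecewise-linear model, and therefore generates a locally moving group. The alternative between these two behaviours is taken from Brum, Matte Bon, Rivas and Triestino \cite{BMRT}. Our contribution is a descent that turns a lamination into a seam. Local movement gives the commutator subgroup and, by Rubin's theorem, upgrades Golan's isomorphism to a conjugacy. Related criteria for containing $F'$ or generating $F_n$ are proved in \cite{GolanGen,GS}. The one in \cite{GS} assumes full image in the abelianization and a condition on the semi-core, and we do not use it.

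Second, we need automorphisms of $F_n$ that permute the $n-1$ orbits of $n$-adic points arbitrarily and that move one normal subgroup to another. This is why the type records no order on the classes. The permutation attached to an automorphism, and the construction of exotic automorphisms from the infinite presentation, go back to Brin and Guzm\'an \cite{BG}. We prove directly the statement we need. The substitution in Lemma~\ref{lem:perm} was suggested by the use of Guba--Sapir moves in \cite{Golan}.

Third, we recover the wreath decomposition from the abstract group, in the spirit of Neumann's work on standard wreath products \cite{Neumann}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:seams} treats the dynamics of irreducible sets, and Section~\ref{sec:aut} constructs the automorphisms. Theorem~\ref{thm:irreducible} is proved in Section~\ref{sec:irreducible}. The Main Theorem and Corollary~\ref{cor:finiteness} are proved in Section~\ref{sec:main}.

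\section{Preliminaries}\label{sec:prelim}

\subsection{Fast sets}

\begin{theorem}[{\cite[Theorem~1.1]{BBKMZ}}]\label{thm:pingpong}
A bijection between two fast sets of positive bumps that preserves the dynamical diagram extends to an isomorphism of the groups they generate.
\end{theorem}

Each member of a fast set $X$ is the product of the signed bumps it uses. So in studying $\gen X\le\gen{B(X)}$ we may replace $B(X)$ by any fast set with the same diagram.

\begin{theorem}[Golan \cite{Golan}]\label{thm:golan}
An irreducible fast set of $n\ge2$ positive bumps generates a group isomorphic to $F_n$.
\end{theorem}

\begin{lemma}\label{lem:components}
The outermost components of a fast set have disjoint supports. Every other component lies in a single slot of exactly one of them.
\end{lemma}

\begin{proof}
Let $K$ be a component and $w\notin K$ a bump. The feet of $K$ between $L_w$ and $R_w$ make up whole bumps, which cross none of the remaining bumps of $K$. Hence they are none or all of the feet of $K$. So $w$ either lies in one slot of $K$ or has no foot in any slot of $K$. A bump outside $K$ that crosses a bump lying in a slot has a foot in that slot, and so lies in it. Thus, given two components, either one lies in a single slot of the other or their supports are disjoint.
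\end{proof}

\subsection{Locally moving groups}

Let $G$ be a group of increasing homeomorphisms of an open interval $J$. For an open subinterval $U$, let $G[U]$ consist of the elements supported in a compact subset of $U$. The group $G$ is \emph{locally moving} if, for every $U$, the group $G[U]$ has no fixed point in $U$. Note that if $G[U]$ has no fixed point in $U$, then its orbits in $U$ accumulate at both ends of $U$.

\begin{theorem}[Rubin \cite{Rubin}; see {\cite[\S4]{BMRT}}]\label{thm:rubin}
Every isomorphism between locally moving groups is conjugation by a homeomorphism, increasing or decreasing, of the underlying intervals.
\end{theorem}

A \emph{one-sided point} of $G$ is a point such that some element of $G$ is the identity on a neighbourhood of it on one side, but on no neighbourhood of it on the other side. Conjugacies preserve one-sided points.

\subsection{Thompson's groups $F_n$}\label{subsec:Fn}

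Put $m=n-1$. We let $F_n$ act on $(0,\infty)$, with generators
\[
x_j(t)=\begin{cases}t,&t\le j,\\ j+n(t-j),&j\le t\le j+1,\\ t+m,&t\ge j+1\end{cases}\qquad(j=0,1,2,\dots).
\]
We use the following standard facts \cite[\S4]{Brown}, \cite[\S\S1--2]{BG}.
\begin{enumerate}
\item[(F1)] This action is locally moving and conjugate to the usual one on $(0,1)$. The relations $x_ix_jx_i^{-1}=x_{j+m}$ $(i<j)$ present $F_n$.
\item[(F2)] The abelianization $\Lambda$ is free abelian on $[x_0],\dots,[x_m]$. The group $F_n'$ is simple and non-abelian, and lies in every non-trivial normal subgroup.
\item[(F3)] The one-sided points are the positive elements of $\Z[1/n]$. They form $m$ orbits, the \emph{residue classes}, given by $a/n^k\mapsto a \bmod m$. The same description holds on $(0,1)$.
\item[(F4)] $F_n$ is of type $F_\infty$. For each $k$ it has finitely many orbits on $k$-tuples of one-sided points, and the stabilizers are finite direct powers of $F_n$.
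\end{enumerate}
By (F2), $F_n'$ has trivial centralizer in $F_n$. So if $1\ne A\le F_n$ is normalized by $F_n'$, then $1\neq[A,F_n']\le A\cap F_n'$, and hence
\begin{equation}\label{eq:monolith}
F_n'\le A .
\end{equation}

The group of germs at each end of the interval is infinite cyclic. Choosing the generators that move points to the right gives a homomorphism $\pi=(\pi_0,\pi_1)\colon F_n\to\Z^2$, with $\pi(x_0)=(1,1)$ and $\pi(x_j)=(0,1)$ for $j\ge1$. An increasing conjugacy preserves $\pi$, and a decreasing one replaces $(u,v)$ by $(-v,-u)$. Both preserve each of the subgroups
\[
P_0=\Z^2,\qquad P_+=\Z(1,1),\qquad P_-=\Z(1,-1).
\]

The next statement combines the Bieri--Renz criterion with the computation of the invariants $\Sigma^k(F_n)$.

\begin{theorem}[Kochloukova \cite{Koch} for $k=2$; Zaremsky \cite{Zar}]\label{thm:sigma}
Let $k\geq2$ and $F_n'\le H\le F_n$. Then $H$ is of type $F_k$ if and only if no non-zero character $u\pi_0-v\pi_1$ with $u,v\ge0$ vanishes on $H$.
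\end{theorem}

\section{Seams and the commutator subgroup}\label{sec:seams}

In this section $X$ is an irreducible fast set using $n\ge2$ bumps. We write $B=B(X)$, $G=\gen X$ and $\Gamma=\gen B$. The groups $G\le\Gamma$ have the same orbits.

\subsection{The standard model}

Let $J=(0,2n)$, and let the $k$-th foot be $[k-1,k]$, up to endpoints. Suppose $b$ owns the $i$-th and $j$-th feet. By irreducibility $j\ge i+2$. Let $b$ have support $(i-1,j)$ and map
\[
[i-1,i]\to[i-1,j-1],\qquad [i,j]\to[j-1,j]
\]
affinely. With the markers $i$ this is a fast set with the given diagram, which we call the \emph{standard model}. The slots become the integers in $J$. A seam becomes an equality $c_{b'}=a_b$ for two bumps used by one member. By irreducibility the supports cover $J$.

Call the move $i\mapsto b(i)=j-1$ a \emph{step}. Each integer starts at most one step and ends at most one, and steps go to the right. Hence each class is an increasing sequence of integers joined by steps, and there are $(2n-1)-n=n-1$ classes. An integer in $J$ is the least in its class exactly when it is some $a_b$. It is the greatest in its class exactly when it is some $c_b$.

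The \emph{source} of $b$ is its closed left foot and its \emph{destination} is its closed right foot. For $b^{-1}$ the roles are exchanged. Each signed bump $\beta=b^{\pm1}$ is affine of slope at least $2$ on its source, and maps the rest of its support into the interior of its destination. The following is the usual ping-pong argument of \cite{BBKMZ}.

\begin{lemma}[Tracking Lemma]\label{lem:track}
Suppose $g\in G$ maps an integer $s\in J$ to an integer. Then $g$ agrees near $s$ with a word in $X^{\pm1}$ whose letters, applied in turn starting from $s$, each fix the current point or move it by a step or a reversed step.
\end{lemma}

\begin{proof}
Take a shortest word agreeing with $g$ near $s$, and consider the first letter $f$ violating the conclusion. It moves an integer by a signed bump $\beta$ whose source does not contain that integer. So the new point is interior to the destination of $\beta$.

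By minimality, the next letter is neither $f^{-1}$ nor the identity near the new point. As that point is not an integer, the next letter moves it, by a signed bump $\beta'\ne\beta^{-1}$. The point is not in the source of $\beta'$, so its image is interior to the destination of $\beta'$. Continuing, we never return to an integer, a contradiction.
\end{proof}

Thus two integers lie in the same orbit if and only if they are in the same class. We call the points of these $n-1$ orbits \emph{vertices}. All breakpoints of elements of $\Gamma$ are vertices.

\begin{lemma}\label{lem:minimal}
The action of $G$ on $J$ is minimal, and $G[J]\ne1$.
\end{lemma}

\begin{proof}
Let $W\subseteq J$ be non-empty, open and invariant. An open interval containing no integer lies in the source of a signed bump, which at least doubles its length. So $W$ contains an integer. Let $s\ge0$ be the least integer such that $W$ contains an interval $(s,s+\delta)$. If $[s,s+1]$ were a right foot $R_b$, applying $b^{-1}$ would give a smaller such integer. So it is a left foot $L_b$, and $W\supseteq\supp(b)$. If $b'$ crosses $b$, then $\supp(b)$ contains a foot of $b'$, so $W\supseteq\supp(b')$. By irreducibility $W=J$.

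Two crossing bumps are used by different members $f$ and $g$, and $g$ moves an endpoint of a component of $\supp(f)$. There are finitely many such endpoints, so $g$ does not permute them, and $[f,g]\ne1$. Near each end of $J$ only one member acts non-trivially, so $[f,g]\in G[J]$.
\end{proof}

\subsection{Laminations}

Intervals $[p,q]$ and $[p',q']$ \emph{cross} if $p<p'<q<q'$ or $p'<p<q'<q$. A \emph{lamination} is a non-empty family of non-degenerate compact subintervals of $J$, no two of which cross.

\begin{lemma}[Descent Lemma]\label{lem:descent}
If $X$ has no seam, then $G$ preserves no lamination.
\end{lemma}

\begin{proof}
Suppose $\Lam$ is an invariant lamination. Crossing is an open condition, so we may add to $\Lam$ all non-degenerate compact subintervals of $J$ that are limits of its members. Call a non-degenerate interval $[p,q]\subset J$ with integer endpoints \emph{shielded} if it is a limit of members of $\Lam$ containing it in their interiors. Such an interval belongs to $\Lam$.

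\emph{There is a shielded interval.}
By minimality the interiors of the members of $\Lam$ cover $J$. In a finite subfamily the maximal members have disjoint interiors. So every compact subinterval of $J$ lies in one member.

Let $b$ and $b'$ own the first and the last foot. They are distinct, by irreducibility. Choose $[p,q]\in\Lam$ with $b(p)<1$ and $q>2n-1$. Let $f,g\in X^{\pm1}$ agree with $b,b'$ on their respective supports. If $g\ne f^{\pm1}$, then $gf$ carries $[p,q]$ to $[b(p),b'(q)]$, which crosses $[p,q]$. If $g=f$, then $f$ does the same. Hence $g=f^{-1}$. The intervals $f^k[p,q]$ then shrink, strictly at both ends, to $[c_b,a_{b'}]$. This interval is non-degenerate because there is no seam, so it is shielded.

\emph{There is no shortest one.}
Let $[p,q]$ be shielded. It contains some but not all of the feet, so by irreducibility some bump $b$ has exactly one foot in it. By symmetry assume it is the left foot, so that
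\[
p\le a_b<q<c_b .
\]
Let $f\in X^{\pm1}$ agree with $b$ on $\supp(b)$. Then $f(q)>q$ and $f(p)\le a_b<q$. If $f(p)\ge p$, then $f[p,q]$ crosses every member of $\Lam$ that contains $[p,q]$ in its interior and is close enough to it. Hence $f(p)<p$.

So $p\in\supp(b')$ for another bump $b'$ used by $f$, and $c_{b'}\le a_b$. The intervals $f^{-k}[p,q]$ shrink, strictly at both ends, to $[c_{b'},a_b]$. As there is no seam, this is a shorter shielded interval. Since lengths of shielded intervals are positive integers, we have a contradiction.
\end{proof}

\begin{proposition}\label{prop:moving}
If $X$ has no seam, then $G$ is locally moving.
\end{proposition}

\begin{proof}
For $y\in J$, let $S_y$ be the open set of points moved by $G[(0,y)]$. These sets increase with $y$, and $gS_y=S_{g(y)}$. Therefore the closures of their components form an invariant family without crossings. By Lemma~\ref{lem:descent} no component has a positive left endpoint. So each $S_y$ is empty or an interval starting at $0$.

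Let $(0,c)$ be the support of the bump owning the first foot. By Lemma~\ref{lem:minimal}, some conjugate of a non-trivial element of $G[J]$ lies in $G[(0,c)]$. Thus $S_c$ is non-empty. It is also invariant under that bump, so $S_c=(0,c)$. Hence $S_y=(0,y)$ for all $y$ in the dense orbit of $c$, and by monotonicity for all $y\in J$.

Now let $x<z<y$ in $J$. Choose $h\in G[(0,y)]$ moving $z$, supported in $[p,q]\subset(0,y)$. Choose $u\in G[(0,z)]$ with $u(p)>x$. Then $uhu^{-1}$ lies in $G[(x,y)]$ and moves $z$.
\end{proof}

\subsection{The commutator subgroup}

\begin{proposition}\label{prop:commutator}
We have $\Gamma'\le G$ if and only if $X$ has no seam.
\end{proposition}

\begin{proof}
Suppose there is no seam. Let $b\in B$, and let $f\in X^{\pm1}$ agree with $b$ on $\supp(b)$. Then $f=b$ on an open interval $U$ containing $[a_b,c_b]\cap J$, and both maps preserve $U$.

Let $h\in G[J]$. By Proposition~\ref{prop:moving} there is $w\in G$, supported off $\supp(b)$, such that $whw^{-1}$ is supported in $U$. Indeed, take a suitable element of $G[(0,a_b)]$ times one of $G[(c_b,2n)]$, omitting a factor whose interval is empty. Since $w$ commutes with $b$,
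\[
b^{\pm1}hb^{\mp1}=w^{-1}f^{\pm1}(whw^{-1})f^{\mp1}w\in G[J].
\]
So $G[J]$ is a non-trivial normal subgroup of $\Gamma$. It contains $\Gamma'$ by Theorem~\ref{thm:golan} and (F2).

Conversely, let $s=c_{b'}=a_b$ be a seam, with $b$ and $b'$ used by $f$. The class of $s$ is $\{s\}$, and any other member that fixes $s$ is the identity near $s$. By Lemma~\ref{lem:track}, each element of $G$ fixing $s$ agrees near $s$ with a power of $f$. So $s$ is not a one-sided point of $G$. However, if $\gamma\in\Gamma$ and $\gamma(s)>s$, then $b\gamma b^{-1}\gamma^{-1}$ agrees with $b$ near $s$. So $s$ is a one-sided point of $\Gamma'$, and $\Gamma'\not\le G$.
\end{proof}

\section{Automorphisms of $F_n$}\label{sec:aut}

Say that a subgroup $H$ with $F_n'\le H\le F_n$ has \emph{signature} $(n,r,\epsilon)$ if $H/F_n'$ is a direct summand of $\Lambda$ of rank $r$ and $\pi(H)=P_\epsilon$. The group $H^\epsilon_{n,r}$ has this signature. By Theorem~\ref{thm:rubin}, every automorphism of $F_n$ is induced by a homeomorphism. It therefore preserves signatures and, by (F3), permutes the residue classes.

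\begin{proposition}\label{prop:aut}
Let $H,H^*\le F_n$ have the same signature, and let $\varpi$ be any permutation of the residue classes. Then some automorphism of $F_n$ carries $H$ onto $H^*$ and induces $\varpi$.
\end{proposition}

Let $\sigma$ be the endomorphism $x_j\mapsto x_{j+m}$. It is conjugation by $t\mapsto t+m$, followed by extension by the identity on $(0,m]$.

\begin{lemma}[Substitution Lemma]\label{lem:subst}
Let $y_0,y_1,\dots$ generate $F_n$, and put $p_j=\inf\supp(y_j)$. Suppose that
\begin{enumerate}
\item $p_0<p_1<\cdots$, and $y_j(t)=t+m$ for $t\ge p_{j+1}$;
\item $y_{j+m}=\sigma(y_j)$ for $j\ge1$.
\end{enumerate}
Then $x_j\mapsto y_j$ defines an automorphism. It is induced by an increasing homeomorphism $h$ with $h(j)=p_j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
For $i<j$, the map $y_i$ is translation by $m$ on the support of $y_j$. So $y_iy_jy_i^{-1}=\sigma(y_j)=y_{j+m}$. By (F1) we obtain a surjective endomorphism, and by (F2) it is injective. The homeomorphism $h$ inducing it maps $\supp(x_j)=(j,\infty)$ onto $\supp(y_j)$. The latter is unbounded, so $h$ is increasing and $h(j)=p_j$.
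\end{proof}

\begin{lemma}\label{lem:perm}
Every permutation of the residue classes is induced by an automorphism.
\end{lemma}

\begin{proof}
There is nothing to prove for $m=1$. For $m=2$, the reflection $t\mapsto1-t$ of the usual model exchanges the two classes. Let $m\ge3$ and fix $0\le i\le m-2$. For every $k\ge0$ with $k\equiv i\pmod m$, put
\[
y_k=x_{k+m}^{-1}x_{k+1}x_k,\qquad
y_{k+1}=x_k^{-1}x_{k+2}x_k,\qquad
y_{k+2}=x_{k+m}^{-1}x_{k+1}x_{k+2}.
\]
Put $y_j=x_j$ for all other $j$. Then
\[
p_k=k,\qquad p_{k+1}=k+\tfrac2n,\qquad p_{k+2}=k+1,
\]
and $p_j=j$ for all other $j$.

Condition (2) of Lemma~\ref{lem:subst} holds because $i+2\le m$. For condition (1), translate so that $k=0$. On $[2/n,1]$ the three factors of $y_0$ act as $t\mapsto nt\mapsto nt+m\mapsto t+m$. For $y_0$ and $y_1$ on $[1,\infty)$, and for $y_2$ on $[3,\infty)$, the factors act as $t\mapsto t+m\mapsto t+2m\mapsto t+m$.

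Free cancellation gives $y_{k+2}^{-1}y_ky_{k+1}=x_k$. Also $x_{k+1}=x_{k+m}y_kx_k^{-1}$ and $x_{k+2}=x_ky_{k+1}x_k^{-1}$. So the $y_j$ generate $F_n$, and Lemma~\ref{lem:subst} applies.

The point $k+2/n$ has residue $k+2$. Hence the automorphism exchanges the classes $i+1$ and $i+2$ and fixes the others. These transpositions generate the symmetric group.
\end{proof}

Let $\Lambda_0$ be the kernel of $\pi$ on $\Lambda$. It has basis $u_d=[x_d]-[x_1]$, $2\le d\le m$. Let $\mathcal A$ be the group of automorphisms of $\Lambda$ induced by increasing homeomorphisms that normalize $F_n$ and preserve every residue class. Its elements preserve $\pi$.

\begin{lemma}\label{lem:transvections}
The restriction of $\mathcal A$ to $\Lambda_0$ contains $\mathrm{SL}(\Lambda_0)$. Moreover, $\mathcal A$ contains the map $\lambda\mapsto\lambda+\phi(\pi(\lambda))$ for every homomorphism $\phi\colon\Z^2\to\Lambda_0$.
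\end{lemma}

\begin{proof}
Note that $x_k^{-1}x_l$ is supported in $[\min(k,l),\max(k,l)+1]$.

Let $d,e\in\{2,\dots,m\}$ be distinct. Choose $1\le k,l\le m-1$ with $d+k\equiv1$ and $d+l\equiv e\pmod m$. Put
\[
y_j=x_{j+k}^{-1}x_{j+l}\,x_j\qquad(j\ge1,\ j\equiv d \bmod m),
\]
and $y_j=x_j$ otherwise. The added factor is supported in $[j+1,j+m]$ and involves only unchanged generators. So Lemma~\ref{lem:subst} applies with $p_j=j$. The resulting element of $\mathcal A$ sends $u_d$ to $u_d+u_e$ and fixes the other $u_i$. Such maps generate $\mathrm{SL}(\Lambda_0)$.

Next put $y_0=x_1^{-1}x_dx_0$ and $y_j=x_j$ for $j\ge1$. The added factor is supported in $[1,m+1]$, so Lemma~\ref{lem:subst} again applies with $p_j=j$. This gives $\lambda\mapsto\lambda+\pi_0(\lambda)u_d$. Composing, we get $\lambda\mapsto\lambda+\pi_0(\lambda)v$ for every $v\in\Lambda_0$. The reflection normalizes $\mathcal A$, preserves $\Lambda_0$ and exchanges $\pi_0$ with $-\pi_1$. So $\mathcal A$ also contains all the maps $\lambda\mapsto\lambda+\pi_1(\lambda)v$. The second assertion follows by composing the two kinds.
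\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aut}]
By Lemma~\ref{lem:perm} we may assume that $\varpi$ is the identity. Let $V,V^*\le\Lambda$ be the images of $H,H^*$. The groups $V\cap\Lambda_0$ and $V^*\cap\Lambda_0$ are direct summands of $\Lambda_0$ of equal rank. Since $\mathrm{SL}(\Lambda_0)$ is transitive on such summands, Lemma~\ref{lem:transvections} lets us assume that they coincide.

Choose homomorphisms $s\colon P_\epsilon\to V$ and $s^*\colon P_\epsilon\to V^*$ that are sections of $\pi$. As $P_\epsilon$ is a direct summand of $\Z^2$, the difference $s^*-s$ extends to a homomorphism $\phi\colon\Z^2\to\Lambda_0$. The map $\lambda\mapsto\lambda+\phi(\pi(\lambda))$ lies in $\mathcal A$ and carries $V$ onto $V^*$.
\end{proof}

\section{Irreducible fast sets}\label{sec:irreducible}

\begin{proposition}\label{prop:spatial}
Let $X$ and $Y$ be irreducible fast sets without seams, each using at least two bumps, in their standard models.
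\begin{enumerate}
\item If $X$ has signature $(n,r,\epsilon)$, then $\gen X$ is conjugate to $H^\epsilon_{n,r}$.
\item If $X$ and $Y$ have the same signature, then every bijection between their orbits of vertices is induced by a homeomorphism conjugating $\gen X$ onto $\gen Y$.
\item Every isomorphism $\gen X\to\gen Y$ is induced by a homeomorphism taking vertices onto vertices. If there is such an isomorphism, then $X$ and $Y$ have the same signature.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=\gen X$ and $\Gamma=\gen{B(X)}$. The fast set $B(X)$ has no seam either, so both groups are locally moving. For both groups the one-sided points are exactly the vertices. Indeed, a one-sided point is a breakpoint. Conversely, each class contains a point $a_b$, and this is one-sided because there is no seam.

By Theorems~\ref{thm:golan} and~\ref{thm:rubin} there is a homeomorphism $h\colon J\to(0,\infty)$ with $h\Gamma h^{-1}=F_n$. By (F3), it matches the orbits of vertices with the residue classes.

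The $n$ bumps generate $\Gamma/\Gamma'\cong\Z^n$, so they form a basis. The members of $X$ are signed sums over disjoint non-empty subsets of this basis. They therefore span a direct summand of rank $r$. The germs at the ends of $J$ define a map $\pi$ on $\Gamma$ as in Section~\ref{subsec:Fn}. It sends the owner of the first foot to $(1,0)$, the owner of the last foot to $(0,1)$, and the other bumps to $0$. So $\pi(G)=P_\epsilon$. Together with Proposition~\ref{prop:commutator}, this shows that $hGh^{-1}$ has signature $(n,r,\epsilon)$. Now (1) and (2) follow from Proposition~\ref{prop:aut}.

The first assertion of (3) follows from Theorem~\ref{thm:rubin} and the description of the vertices. Consequently the number $n-1$ of orbits of vertices is an isomorphism invariant. So is $\epsilon$, since $G$ has the same germ group as $\Gamma$ at each end and conjugacies preserve each $P_\epsilon$. Finally, $G'=\Gamma'$ because $\Gamma'$ is perfect, so $r$ is the rank of $G/G'$.
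\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
The first two assertions are Propositions~\ref{prop:commutator} and~\ref{prop:spatial}(1). A non-zero character $u\pi_0-v\pi_1$ with $u,v\ge0$ vanishes on $P_\epsilon$ exactly when $\epsilon=+$ and $u=v$. Theorem~\ref{thm:sigma} gives the finiteness properties.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Call a regular set \emph{connected} if it has exactly one outermost component. By Lemma~\ref{lem:components}, a regular set $X$ is a disjoint union of connected ones with disjoint supports, which we call its \emph{pieces}. The group $\gen X$ is the direct product of the groups of the pieces.

\subsection{The wreath decomposition}

Let $X$ be connected, with outermost component $K$, and put $H=\gen{X_K}$. If $|K|\ge2$, let $H$ act in its standard model and let $\V$ be the set of vertices. For $y\in\V$ in the orbit of the class $O$, put $A_y=\gen{X_O}$. If $|K|=1$, let $H=\Z$ act on $\V=\Z$ by translation, and put $A_y=\gen{X\setminus X_K}$. In both cases all orbits in $\V$ are infinite.

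\begin{lemma}\label{lem:wreath}
We have $\gen X\cong N\rtimes H$, where $N=\bigoplus_{y\in\V}A_y$ and $H$ acts by permuting coordinates.
\end{lemma}

\begin{proof}
If $K=\{b\}$, the other bumps are supported in one fundamental domain of $b$, and the claim is immediate. Otherwise we build a convenient fast set with the diagram of $X$.

In the standard model of $K$, replace each vertex by a closed interval, with summable lengths. If $y$ is in the orbit of the class $\{s_1<\dots<s_k\}$, divide its interval into equal parts
\[
I(y,s_k)<\dots<I(y,s_1).
\]
Extend each $\gamma\in\gen K$ by the affine maps $I(y,s)\to I(\gamma(y),s)$. The bumps of $K$ remain positive bumps.

Let $b$ own the $i$-th and $j$-th feet. The integer $i-1$ is least in its class and $j$ is greatest in its class. So the support of $b$ now runs from the right end of $I(i-1,i-1)$ to the left end of $I(j,j)$. (If $i=1$ or $j=2|K|$, read the corresponding end of the whole interval.) Take the left end of $I(i,i)$ as marker. Its image is the left end of $I(j-1,i)$. This is the right end of $I(j-1,j-1)$, because $j-1$ succeeds $i$ in its class. Hence the feet of $K$ are disjoint, occur in their original order, and are separated by the intervals $I(s,s)$.

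Let $X_s$ be the set of members lying in the slot $s$. Place a copy of $X_s$ in the interior of $I(s,s)$. The result is a fast set with the diagram of $X$, so by Theorem~\ref{thm:pingpong} it generates $\gen X$.

An element of $H$ that preserves $I(s,s)$ is the identity on it. So the $H$-conjugates of $\gen{X_s}$ consist of one copy on each interval $I(y,s)$, $y\in Hs$. All these copies generate their restricted direct product, which meets $H$ trivially. Finally, $\prod_{s\in O}\gen{X_s}=\gen{X_O}$.
\end{proof}

\subsection{Recognizing the decomposition}

\begin{lemma}\label{lem:base}
The group $G=N\rtimes H$ of a connected regular set is either infinite cyclic, or centreless and directly indecomposable. Every isomorphism between two such groups $G=N\rtimes H$ and $G^*=N^*\rtimes H^*$ carries $N$ onto $N^*$.
\end{lemma}

\begin{proof}
Elements of $N$ have finitely many non-trivial coordinates. Hence:
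\begin{itemize}
\item[$(*)$] if the image in $H$ of a subgroup $C\le G$ has only infinite orbits on $\V$, then $C$ centralizes no non-trivial element of $N$.
\end{itemize}

Suppose $H=\Z$ and $N\ne1$. By $(*)$, the centralizer of an element outside $N$ embeds in $H$, so it is cyclic. The centralizer of an element of $N$ contains infinitely many $A_y$. Thus $N$ is the set of elements with non-cyclic centralizer. In particular the centre lies in $N$, and it is trivial by $(*)$. If $G=C\times D$ with $C\not\le N$, then $D$ is cyclic, hence central, hence trivial.

Suppose $H$ is non-abelian, so that $F_n'\le H\le F_n$ for some $n$. By \eqref{eq:monolith}, two non-trivial normal subgroups of $H$ never commute. So the centre of $G$ lies in $N$, and it is trivial by $(*)$. If $G=C\times D$, then one factor, say $D$, lies in $N$. Then $C$ maps onto $H$, and $D=1$ by $(*)$.

Still assuming $H$ non-abelian, we show that every surjection $\psi\colon G^*\to H$ kills $N^*$. Otherwise the normal subgroup $\psi(N^*)$ contains $F_n'$, and some $\psi(A^*_y)$ is non-trivial. This subgroup is normalized by $\psi(N^*)$, so it contains $F_n'$ by \eqref{eq:monolith}. So does its conjugate $\psi(A^*_{y'})$, for $y'\ne y$ in the orbit of $y$. These two subgroups commute, a contradiction.

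So an isomorphism $G^*\to G$ maps $N^*$ into $N$, and $H^*$ surjects onto $H$. In particular $H^*$ is non-abelian, and by symmetry $N^*$ is mapped onto $N$. In the remaining case $H=H^*=\Z$, either both groups are cyclic or the description by centralizers applies.
\end{proof}

\begin{lemma}\label{lem:KS}
Let $P=\bigoplus P_i$, where the $P_i$ are non-trivial, centreless and directly indecomposable. Then the $P_i$ are the only non-trivial directly indecomposable direct factors of $P$.
\end{lemma}

\begin{proof}
If $P=C\times D$, then $C$ is the centralizer of $D$. An element centralizes $D$ if and only if each of its coordinates does. So $C=\bigoplus(C\cap P_i)$, and likewise for $D$. Hence $P_i=(C\cap P_i)\times(D\cap P_i)$, and $C$ is the product of some of the $P_i$.
\end{proof}

By these lemmas, the group $A$ of a regular set satisfies $A\cong Z(A)\times A/Z(A)$. The centre $Z(A)$ is free abelian, of rank the number of pieces that are single bumps. The indecomposable factors of $A/Z(A)$ are the groups of the other pieces.

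\subsection{Completion of the proof}

\begin{proof}[Proof of the Main Theorem]
We argue by induction on the number of bumps used by $X$, the empty set being trivial.

Suppose $\tau(X)=\tau(Y)$. Passing to pieces, we may assume that $X$ and $Y$ are connected. Their outermost components have the same signature. By induction, there is a bijection $O\mapsto O^*$ between their classes with $\gen{X_O}\cong\gen{Y_{O^*}}$. If the components are not single bumps, Proposition~\ref{prop:spatial}(2) realizes this bijection by a conjugacy. In either case Lemma~\ref{lem:wreath} gives $\gen X\cong\gen Y$.

Conversely, suppose $\gen X\cong\gen Y$. Comparing centres and central quotients, we can match the pieces of $X$ and $Y$ so that matched pieces generate isomorphic groups. So assume that both sets are connected, and let $\varphi\colon N\rtimes H\to N^*\rtimes H^*$ be an isomorphism. By Lemma~\ref{lem:base}, $\varphi(N)=N^*$, so $\varphi$ induces an isomorphism $\bar\varphi\colon H\to H^*$.

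Consider the group $Z(N)=\bigoplus Z(A_y)$ and the set $\mathcal F$ of non-trivial indecomposable direct factors of $N/Z(N)$. By Lemma~\ref{lem:KS}, $\mathcal F$ is the disjoint union over $y\in\V$ of the sets of such factors of $A_y/Z(A_y)$. Conjugation by $N$ acts trivially on $Z(N)$ and on $\mathcal F$. So $H$ acts on both, and $\varphi$ is equivariant with respect to $\bar\varphi$.

\emph{Case 1: $H=\Z$.}
Both outermost components are single bumps. The group $Z(A_0)$ is isomorphic to $Z(N)/[Z(N),H]$. The group $A_0/Z(A_0)$ is the product of one member from each $H$-orbit in $\mathcal F$. Hence $A_0\cong A_0^*$, and by induction $\tau(X)=\tau(Y)$.

\emph{Case 2: $H$ is non-abelian.}
By Proposition~\ref{prop:spatial}(3), the outermost components have the same signature, and $\bar\varphi$ is induced by a homeomorphism $h$ with $h(\V)=\V^*$. Thus $h$ induces a bijection between the classes. Also $\bar\varphi$ maps the stabilizer $H_y$ of a vertex $y$ onto $H^*_{h(y)}$.

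Since $H$ is locally moving, all orbits of $H_y$ on $\V\setminus\{y\}$ are infinite. So the subgroup of $Z(N)$ fixed by $H_y$ is $Z(A_y)$, and the members of $\mathcal F$ fixed by $H_y$ are exactly the factors of $A_y/Z(A_y)$. Hence $A_y\cong A^*_{h(y)}$ for every $y$. By induction, corresponding classes carry sets of equal type, so $\tau(X)=\tau(Y)$.
\end{proof}

For the corollary we quote two results on a permutational wreath product $A\wr_\Omega H$ with $A\neq1$ and $\Omega\neq\emptyset$. By Cornulier \cite{Cornulier}, it is finitely presented if and only if $A$ and $H$ are, point stabilizers are finitely generated, and $H$ has finitely many orbits on $\Omega^2$. By Bartholdi, Cornulier and Kochloukova \cite{BCK}, it is of type $FP_\infty$ provided that $A$ has infinite abelianization, $A$ and $H$ are of type $FP_\infty$, and $H$ acts on each $\Omega^k$ with finitely many orbits and stabilizers of type $FP_\infty$.

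\begin{proof}[Proof of Corollary~\ref{cor:finiteness}]
Finite presentability and type $F_\infty$ pass to retracts and to finite direct products. So we may argue by induction and assume that $B$ is connected, with $\gen B=N\rtimes H$.

The group $\gen B$ retracts onto $A_y\wr_{Hy}H$ for each $y$. If it is finitely presented, then so is each $A_y$. If moreover $H=\Z$, then $A_y=1$, since $\Z$ has infinitely many orbits on pairs. By induction the condition on nesting holds.

Conversely, assume that condition. Then either $\gen B=\Z$, or $H=F_n$ and each $A_y$ is of type $F_\infty$ by induction. In the second case let $A=\prod_O\gen{B_O}$, the product being over the classes. If $A\neq1$, then the germ at the left end of its support maps $A$ onto $\Z$. By Proposition~\ref{prop:spatial}(1), (F4) and the quoted results, $A\wr_\V F_n$ is of type $F_\infty$. Projecting each coordinate $A$ onto $A_y$ retracts this group onto $\gen B$.
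\end{proof}

\begin{remark}[The remaining fast sets]
The Main Theorem is complete for sets of bumps. For generators with several bumps it does not cover sets with seams, or sets in which one member uses bumps from different components. The conclusion of Theorem~\ref{thm:irreducible} can fail badly in the presence of a single seam. For the diagram $L_1L_2R_1L_3R_2R_3$, the irreducible set $\{b_1^{-1}b_3,\,b_2\}$ generates the Brin--Navas group \cite[\S3]{BBKMZ}. This group is elementary amenable and so contains no $F_n'$. A classification of all fast groups would have to include the transfinite family of Bleak, Brin and Moore \cite{BBM}, and we do not obtain one here.
\end{remark}

\end{document}
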